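# A short proof of the Host–Maass characterization of two-step pro-nilsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Host and Maass proved that a transitive system is an inverse limit of two-step nilsystems if and only if its regionally proximal relation of order two is trivial. We give a short proof from textbook facts. The main step uses the stability of approximate homomorphisms on $\mathbb Z$ to obtain the elements of the nilpotent group directly, as orbit closures in $X\times X$. The proof uses no ergodic theory, no theory of parallelepiped structures or nilspaces, and no form of the Gleason–Yamabe theorem.

## 1. Introduction

A *system* $(X,T)$ is a compact metric space $(X,d)$ with a homeomorphism $T$. It is *transitive* if some orbit $\{T^nx:n\in\mathbb Z\}$ is dense, and *minimal* if every orbit is dense. Write
$$d_n(x,y)=d(T^nx,T^ny).$$
The system is *distal* if $\inf_n d_n(x,y)>0$ whenever $x\ne y$.

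A *two-step nilsystem* is a left translation on $G/\Gamma$, where $G$ is a Lie group, not necessarily connected, whose commutators are central, and $\Gamma$ is a discrete cocompact subgroup.

A pair $(x,y)$ belongs to $\mathbf{RP}^{[2]}$ if for every $\varepsilon>0$ there are $x',y'\in X$ and $m,n\in\mathbb Z$ such that
$$d(x,x'),\quad d(y,y'),\quad d_m(x',y'),\quad d_n(x',y'),\quad d_{m+n}(x',y')$$
are all less than $\varepsilon$. Let $\Delta$ be the diagonal of $X\times X$.

**Theorem** (Host–Maass [HM, Théorème 2]). *A transitive system is an inverse limit of two-step nilsystems if and only if $\mathbf{RP}^{[2]}=\Delta$.*

### Previous proofs

I know of three routes to this theorem.

1. Host and Maass [HM] use the theory of the regionally proximal relation to verify the axioms of a parallelepiped structure, and then apply the theory of these structures from [HK2]. They split a family of extensions of compact groups, apply the open mapping theorem for Polish groups, and finish by approximating locally compact groups by Lie groups.
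2. Host, Kra and Maass [HKM] treat every order, using the ergodic structure theorem of Host and Kra [HK1].
3. Gutman, Manners and Varjú [GMV] treat every order without ergodic theory, through the structure theory of the nilspaces of Antolín Camarena and Szegedy [CS]. Bihlmaier and Ruoff [BR] recently reproved the first stage of that theory, the weak structure theorem.

The closest work in spirit uses enveloping groups. Glasner [Gl] considered minimal systems that are torus extensions of their maximal rotation factor and have a two-step nilpotent enveloping group. He represented them as homogeneous spaces of nilpotent groups, which need not be Lie groups. Donoso [Do] and Qiu–Zhao [QZ] characterized inverse limits of nilsystems by their enveloping groups. Both papers invoke [HKM] to obtain the nilsystems.

### What is new

The contribution is the proof. It has two main points.

* The hypothesis is a uniform inequality. In this form it gives at once distality, a compact group $K$ of symmetries, and a version of the same inequality twisted by $K$ (§§2–3). No gluing or completion of cubes is needed.
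* When $K$ is a Lie group, the twisted inequality says that the drift between two nearby orbits is an approximate homomorphism $\mathbb Z\to K$. After we correct it to a true homomorphism, a single orbit closure is the graph of the required group element (§4). This element is automatically close to the identity, so no splitting argument or open mapping theorem is needed.

The passage to Lie groups is done by hand (§5). The argument concerns order two only.

Several ingredients have precedents. Commutators of face transformations come from [HK1], and are used for enveloping groups in [Do, §3]. The group $G$ of §4 is the topological form of the Conze–Lesigne group, as in [Gl, Do]. The reduction to a Lie fibre group is as in [HM]. The averaging in Lemma 5 is the standard argument for Hyers–Ulam stability [Hy, Ka]. Averaging small cocycles, on cube spaces rather than on $\mathbb Z$, is also how translations are lifted in [CS, GMV].

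### Facts used without proof

For a group of homeomorphisms of $X$, its *enveloping semigroup* $E$ is its closure in $X^X$ under pointwise convergence.

* **(T1)** If the group acts distally, then $E$ is a group. Hence the orbit closures $Ex$ partition $X$, and each is minimal (Ellis; [Au, Ch. 5]).
* **(T2)** A minimal system whose enveloping semigroup is an abelian group is isomorphic to a rotation of a compact abelian group (Ellis; [Au, Chs. 3–5]).
* **(T3)** Every neighbourhood of the identity in a compact group contains a closed normal subgroup with Lie quotient (Peter–Weyl).
* **(T4)** A compactly generated locally compact abelian group is isomorphic to $\mathbb R^a\times\mathbb Z^b\times C$ with $C$ compact [HR, Theorem 9.8].

We also use the Arzelà–Ascoli theorem, a translation-invariant mean on $\mathbb Z$, and elementary Lie theory. In particular, a Lie group has *no small subgroups*: some neighbourhood of the identity contains no nontrivial subgroup.

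Groups of homeomorphisms carry the uniform topology. We write $\|g\|=\max_x d(gx,x)$, so that $\|gh\|\le\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$. Our convention is $[g,h]=ghg^{-1}h^{-1}$.

## 2. The hypothesis as an inequality

**Lemma 1.** *We have $\mathbf{RP}^{[2]}=\Delta$ if and only if for every $\varepsilon>0$ there is $\delta>0$ such that, for all $x,y,m,n$,*
$$d_0(x,y),\ d_m(x,y),\ d_n(x,y)<\delta\quad\Longrightarrow\quad d_{m+n}(x,y)\le\varepsilon. \tag{$*$}$$
*In that case the system is distal.*

*Proof.* Replacing $(x,y,m,n)$ by $(T^{m+n}x,T^{m+n}y,-m,-n)$ turns $(*)$ into the implication "$d_{m+n},d_n,d_m<\delta\Rightarrow d_0\le\varepsilon$". By compactness, some $\varepsilon$ admits no such $\delta$ exactly when $\mathbf{RP}^{[2]}$ contains a pair of distinct points.

Suppose that $\inf_n d_n(x,y)=0$, and let $\varepsilon>0$. Choose $m$ with $d_m(x,y)<\varepsilon$. By uniform continuity of $T^m$, we can then choose $n$ with $d_n(x,y)<\varepsilon$ and $d_{m+n}(x,y)<\varepsilon$. So $(x,y)\in\mathbf{RP}^{[2]}$, which proves the last assertion. ∎

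**Proposition 2.** *An inverse limit of two-step nilsystems has $\mathbf{RP}^{[2]}=\Delta$.*

*Proof.* Continuous equivariant maps preserve $\mathbf{RP}^{[2]}$, so it suffices to verify $(*)$ for the translation by $t$ on $X=G/\Gamma$. Compactness of $X$ has two consequences. Sufficiently close points differ by an element of $G$ close to $1$, and there is a compact set $C\subset G$ with $Cz=X$ for every $z$.

It follows that if a central element $c$ moves one point $z$ only slightly, then $\|c\|$ is small. Indeed, $cz=hz$ with $h$ close to $1$. For $a\in C$ we get $c(az)=(aha^{-1})(az)$, and $aha^{-1}$ is close to $1$ uniformly in $a\in C$.

Now let $x,y,m,n$ vary along a sequence on which $d_0(x,y),d_m(x,y),d_n(x,y)\to0$. Write $y=gx$ with $g\to1$, and let $\theta=[t,g]$, which is central. Then
$$T^jy=g\,\theta^j\,T^jx\qquad(j\in\mathbb Z). \tag{1}$$
Taking $j=m$ and $j=n$, the previous paragraph gives $\|\theta^m\|,\|\theta^n\|\to0$. Hence
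$$d_{m+n}(x,y)\le\|g\|+\|\theta^m\|+\|\theta^n\|\to0.\qquad∎$$

The rest of the paper proves the converse. The plan is to recover from $(*)$ first the element $\theta$ of (1), and then the element $g$.

## 3. A compact group of symmetries

Call $(X,T,K)$ *admissible* if $(X,T)$ is minimal and distal, $K$ is a compact abelian group of isometries of $X$ commuting with $T$, and the following two conditions hold.

* **(A)** The quotient system $Z=X/K$ is a rotation of a compact abelian group.
* **(B)** For every $\varepsilon>0$ there is $\delta>0$ such that, for all $x,y\in X$, $m,n\in\mathbb Z$ and $u,v\in K$,
$$d(x,y),\ d(T^mx,uT^my),\ d(T^nx,vT^ny)<\delta\quad\Longrightarrow\quad d(T^{m+n}x,\,uvT^{m+n}y)\le\varepsilon .$$

Such a group $K$ acts freely, because the fixed set of each element is closed and $T$-invariant.

**Proposition 3.** *If $(X,T)$ is transitive and $\mathbf{RP}^{[2]}=\Delta$, then $(X,T,K)$ is admissible for some group $K$ and some compatible metric.*

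*Proof.* By Lemma 1 and (T1), the system is distal and minimal, and its enveloping semigroup $E$ is a group. Let $K$ be the pointwise closure of the commutator subgroup $[E,E]$.

Let $Q\subset X^8$ be the closure of the set of arrays
$$\begin{pmatrix}x&T^mx&T^nx&T^{m+n}x\\ y&T^my&T^ny&T^{m+n}y\end{pmatrix}\qquad(x,y\in X,\ m,n\in\mathbb Z).$$
Property $(*)$ passes to $Q$: if each of the first three columns of an array in $Q$ has diameter less than $\delta$, then the fourth has diameter at most $\varepsilon$.

For a set $I$ of positions in the array and $p\in E$, let $p_I$ be the map that applies $p$ at those positions and leaves the others alone. The set
$$E_I=\{p\in E:\ p_I(Q)\subset Q\}$$
is closed under composition and under pointwise limits.

Consider three sets of positions: the bottom row, columns 2 and 4, and columns 3 and 4. Applying $T^j$ on these sets replaces $y$ by $T^jy$, $m$ by $m+j$, and $n$ by $n+j$, respectively. So $E_I=E$ for each of the three. Since
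$$[p_I,q_J]=[p,q]_{I\cap J},$$
we get $K\subset E_{I\cap J}$ for any two of them. Therefore, for $k,u,v\in K$, the set $Q$ contains
$$\begin{pmatrix}x&x&x&kx\\ y&y&y&ky\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}x&T^mx&T^nx&T^{m+n}x\\ y&uT^my&vT^ny&uvT^{m+n}y\end{pmatrix}.$$

The second array gives (B). The first shows that $K$ is equicontinuous. By Arzelà–Ascoli, $K$ is the uniform closure of $[E,E]$ and is a compact group of homeomorphisms.

Every element of $E$ commutes with $T$. The elements of $K$ are continuous, so they also commute with pointwise limits of powers of $T$. Thus $K$ is central in $E$, and in particular abelian. The enveloping semigroup of $X/K$ is a homomorphic image of the abelian group $E/K$, so (T2) gives (A).

Finally, replace $d(x,y)$ by $\max_{k\in K}d(kx,ky)$. The two metrics are uniformly equivalent, so (B) is unaffected. ∎

**Lemma 4.** *If $(X,T,K)$ is admissible and $K'\le K$ is closed, then $(X/K',T,K/K')$ is admissible for the metric $\min_{k\in K'}d(x,ky)$.*

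*Proof.* Only distality and (B) need comment. Suppose that $d(T^{n_i}x,k_iT^{n_i}y)\to0$ with $k_i\in K'$. We may assume that $k_i\to k$. Then $d_{n_i}(x,ky)\to0$, so $x=ky$. This proves distality.

If the three inequalities in (B) hold in the quotient, choose representatives of $x$ and $y$, and then of $u$ and $v$, so that they hold in $X$. Now apply (B) in $X$. ∎

## 4. The nilpotent group

In this section $(X,T,K)$ is admissible and **$K$ is a Lie group**, possibly disconnected. Let $\pi:X\to Z$ be the quotient map.

By compactness and freeness, an element of $K$ that moves some point by a sufficiently small amount is close to $1$. Since $K$ has no small subgroups, there is $\varepsilon_0>0$ with the following property.

* **(S)** If $k\in K$ and every power of $k$ moves some point by at most $2\varepsilon_0$, then $k=1$.

**Lemma 5.** *For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $d(x,y)<\delta$, some $\theta\in K$ satisfies*
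$$d(T^nx,\theta^nT^ny)\le\varepsilon\qquad\text{for all }n\in\mathbb Z.$$

*Proof.* Write $o(1)$ for a quantity that tends to $0$ with $d(x,y)$, uniformly in all variables. The exponential map $\exp:\mathbb R^r\to K$ is a homomorphism with discrete kernel, and is a local homeomorphism.

Rotations are equicontinuous. So by (A) there are $u_n\in K$ with
$$d(T^nx,u_nT^ny)=o(1).$$
By (B), both $u_mu_n$ and $u_{m+n}$ send $T^{m+n}y$ to within $o(1)$ of $T^{m+n}x$. Hence, when $d(x,y)$ is small,
$$u_mu_n=u_{m+n}\exp c(m,n),\qquad\text{where } c(m,n)\in\mathbb R^r\text{ is }o(1).$$
Computing $u_mu_nu_l$ in two ways shows that
$$c(m,n)+c(m+n,l)=c(m,n+l)+c(n,l)$$
modulo $\ker\exp$. Both sides are $o(1)$, so they are exactly equal when $d(x,y)$ is small.

Apply an invariant mean in the variable $l$, and let $b(m)=o(1)$ be the mean of $c(m,\cdot)$. We obtain
$$c(m,n)+b(m+n)=b(m)+b(n).$$
So $n\mapsto u_n\exp(-b(n))$ is a homomorphism, say $n\mapsto\theta^n$. It is uniformly within $o(1)$ of $n\mapsto u_n$, and the lemma follows. ∎

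Let $G$ be the set of homeomorphisms $g$ of $X$ that commute with every element of $K$ and satisfy
$$gT=\theta_g\,Tg\qquad\text{for some }\theta_g\in K.$$
This is a group containing $T$ and $K$. The subgroup $K$ is central, and $g\mapsto\theta_g$ is a homomorphism.

**Lemma 6.** *For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $d(x,y)<\delta$, some $g\in G$ satisfies $gx=y$ and $\|g\|\le\varepsilon$.*

*Proof.* We may assume that $\varepsilon\le\varepsilon_0$. Take $\delta$ and $\theta$ from Lemma 5, and let
$$R=\overline{\{(kT^nx,\ k\theta^nT^ny):k\in K,\ n\in\mathbb Z\}}.$$
This is an orbit closure for an action of $K\times\mathbb Z$ on $X\times X$. The action is distal, because $T$ is distal and $K$ acts by isometries. So $R$ is minimal, by (T1).

Both projections of $R$ are onto, by minimality of $X$. Every $(x',y')\in R$ satisfies
$$d(x',y')\le\varepsilon\qquad\text{and}\qquad\pi(y')-\pi(x')=\pi(y)-\pi(x).$$

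Suppose that $(x',y')$ and $(x',y'')$ lie in $R$. Then $\pi(y'')=\pi(y')$, so $y''=ky'$ for some $k\in K$. The map $\mathrm{id}\times k$ commutes with the action. Hence $(\mathrm{id}\times k)R$ is a minimal set that meets $R$, and so equals $R$. It follows that $(x',k^jy')\in R$ for every $j$, so $d(y',k^jy')\le2\varepsilon$. By (S), $k=1$.

The same argument applies with the coordinates exchanged. So the compact set $R$ is the graph of a homeomorphism $g$, with $gx=y$ and $\|g\|\le\varepsilon$. The invariance of $R$ says precisely that $g$ commutes with $K$ and that $gT=\theta Tg$. ∎

**Proposition 7.** *There is a compactly generated, locally compact, open subgroup $H\le G$ that contains $T$ and $K$, satisfies $[H,H]\subset K$, and identifies $X$ with $H/\Gamma$ for a discrete subgroup $\Gamma$.*

*Proof.* Fix $x_0\in X$. By minimality, a continuous map commuting with $T$ is determined by its value at $x_0$.

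*Commutators.* Each $g\in G$ induces a homeomorphism of $Z$ that commutes with a minimal rotation, and is therefore a translation. So for $g,h\in G$ we have $[g,h]x_0=kx_0$ for some $k\in K$. Also $\theta_{[g,h]}=1$, so $[g,h]$ commutes with $T$. Hence $[g,h]=k$.

*The stabilizer.* Suppose that $gx_0=x_0$ and $\|g\|\le2\varepsilon_0$. Then $\theta_g^nT^nx_0=gT^nx_0$ for every $n$, so $\theta_g=1$ by (S). Thus $g$ commutes with $T$ and fixes $x_0$, so $g=1$. The stabilizer of $x_0$ is therefore discrete.

*The orbit map.* The continuous map $g\mapsto gx_0$ is open by Lemma 6, and it is injective on $\{\|g\|<\varepsilon_0\}$ by the previous paragraph. So a neighbourhood of $1$ in $G$ is homeomorphic to an open subset of $X$, and $G$ is locally compact.

Let $H$ be generated by $T$, $K$ and a compact neighbourhood of $1$. The set $Hx_0$ is open and $T$-invariant, so it equals $X$. If $\Gamma$ is the stabilizer of $x_0$ in $H$, the orbit map induces a homeomorphism $H/\Gamma\to X$. ∎

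## 5. Lie quotients

The next lemma is essentially a special case of the theorem that compactly generated locally compact nilpotent groups are pro-Lie [HLM]. Our case has a direct proof.

**Lemma 8.** *Let $H$ be a compactly generated locally compact group, and let $K$ be a compact central Lie subgroup containing $[H,H]$. Then every neighbourhood of $1$ contains a compact central subgroup $N$ such that $H/N$ is a Lie group.*

*Proof.* Commutators are central, so $[g,h]$ is a homomorphism in each variable. By (T4), $H/K=\mathbb R^a\times\mathbb Z^b\times C$ with $C$ compact. Let $M\le H$ be the preimage of $C$. It is compact, so by (T3) it has arbitrarily small closed normal subgroups $N$ with $M/N$ a Lie group.

Take $N$ small enough. Then for every $h$ in a fixed compact generating set of $H$, the set $\{[h,n]:n\in N\}$ is a small subgroup of $K$, hence trivial. So $N$ is central. In the same way, $M$ commutes with every $h$ sufficiently close to $1$, and hence with every one-parameter subgroup of $H$.

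Next we lift the coordinate axes of $\mathbb R^a$. Let $P\le H$ be the preimage of the $i$-th axis. Any two elements lying over rational points are, modulo $K$, powers of a single element, so they commute. By density, $P$ is abelian. By (T4), $P\cong\mathbb R^{a'}\times\mathbb Z^{b'}\times C'$ with $C'$ compact. The surjection $P\to\mathbb R$ kills $C'$ and has uncountable image, so it is a nonzero linear form on $\mathbb R^{a'}$. Hence the axis lifts to a one-parameter subgroup $g_i:\mathbb R\to H$.

Put $g(s)=g_1(s_1)\cdots g_a(s_a)$. The map $(m,s)\mapsto mg(s)$ is a homeomorphism from $M\times\mathbb R^a$ onto an open subgroup of $H$, namely the preimage of $\mathbb R^a\times C$. In these coordinates the product is
$$(m,s)(m',t)=\bigl(mm'\beta(s,t),\,s+t\bigr),\qquad \beta(s,t)=\prod_{i>j}[g_i(s_i),g_j(t_j)]\in K.$$
The map $\beta$ is continuous and is a homomorphism in each variable. Lifting it through $\exp$ shows that it is the exponential of a bilinear map, so it is smooth. Thus $(M/N)\times\mathbb R^a$ is a Lie group under this product. It is an open subgroup of $H/N$, which is therefore a Lie group. ∎

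Apply this lemma to the group $H$ of Proposition 7. Since $N$ is compact and $\Gamma$ is discrete, $\Gamma N/N$ is discrete in $H/N$. Therefore the compact space
$$X/N=(H/N)\big/(\Gamma N/N), \tag{2}$$
with the translation by the image of $T$, is a two-step nilsystem.

## 6. Proof of the theorem

One direction is Proposition 2. For the other, let $(X,T)$ be transitive with $\mathbf{RP}^{[2]}=\Delta$, and take $K$ from Proposition 3.

By (T3), and by taking finite intersections, there are closed subgroups $K_1\supset K_2\supset\cdots$ of $K$ such that $K/K_j$ is a Lie group and $\|k\|\le1/j$ on $K_j$. By Lemma 4, §4 applies to $X_j=X/K_j$. It gives groups $H_j\le G_j$ acting on $X_j$. The elements of $G_{j+1}$ commute with the action of $K$, so they descend to $X_j$. This defines a continuous homomorphism $G_{j+1}\to G_j$.

Using Lemma 8, choose successively compact central subgroups $N_j\le H_j$ such that $H_j/N_j$ is a Lie group and

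1. $\|g\|\le1/j$ for all $g\in N_j$;
2. the image of $N_{j+1}$ in $G_j$ lies in $N_j$.

The second condition holds as soon as $N_{j+1}$ is small enough. Its image then lies in the open subgroup $H_j$, and its further image in the Lie group $H_j/N_j$ is a small subgroup, hence trivial.

By (2), each $Y_j=X_j/N_j$ is a two-step nilsystem. It is minimal because it is a factor of $X$. By the second condition, $X\to Y_j$ factors through $Y_{j+1}$. By the first, the fibres of $X\to Y_j$ have diameter at most $2/j$. So the continuous equivariant map
$$X\longrightarrow\varprojlim Y_j$$
is injective. It is surjective by compactness, and is therefore an isomorphism of systems. ∎

## References

[Au] J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.

[BR] N. Bihlmaier and N. Ruoff, *A categorical approach to nilspace theory*, arXiv:2609.10415.

[CS] O. Antolín Camarena and B. Szegedy, *Nilspaces, nilmanifolds and their morphisms*, arXiv:1009.3825.

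[Do] S. Donoso, *Enveloping semigroups of systems of order d*, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1305.1554.

[Gl] E. Glasner, *Minimal nil-transformations of class two*, Israel J. Math. 81 (1993), 31–51.

[GMV] Y. Gutman, F. Manners and P. P. Varjú, *The structure theory of nilspaces I–III*. Part I: arXiv:1605.08945. Part III: Adv. Math. 365 (2020), 107059.

[HK1] B. Host and B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005), 397–488.

[HK2] B. Host and B. Kra, *Parallelepipeds, nilpotent groups and Gowers norms*, Bull. Soc. Math. France 136 (2008), 405–437.

[HKM] B. Host, B. Kra and A. Maass, *Nilsequences and a structure theorem for topological dynamical systems*, Adv. Math. 224 (2010), 103–129.

[HLM] K. H. Hofmann, J. R. Liukkonen and M. W. Mislove, *Compact extensions of compactly generated nilpotent groups are pro-Lie*, Proc. Amer. Math. Soc. 84 (1982), 443–448.

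[HM] B. Host and A. Maass, *Nilsystèmes d'ordre deux et parallélépipèdes*, Bull. Soc. Math. France 135 (2007), 367–405; arXiv:math/0609794.

[HR] E. Hewitt and K. A. Ross, *Abstract Harmonic Analysis I*, Springer, 1963.

[Hy] D. H. Hyers, *On the stability of the linear functional equation*, Proc. Nat. Acad. Sci. USA 27 (1941), 222–224.

[Ka] D. Kazhdan, *On ε-representations*, Israel J. Math. 43 (1982), 315–323.

[QZ] J. Qiu and J. Zhao, *Top-nilpotent enveloping semigroups and pro-nilsystems*, arXiv:1911.05435.
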